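\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Secret Broadcasting on Dirty Paper:\\ Exact Capacity Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that knows the channel state non-causally serves any number of degraded receivers. It sends messages and establishes keys, each of which must reach the receivers above one threshold and stay hidden from those below another. We determine the capacity region for all such demands in two models. In the first, the receivers see erased versions of an arbitrary function of the input and the state, and the state has an arbitrary law. The second is the Gaussian dirty-paper channel, for which layered dirty-paper coding is optimal at all powers. One converse strategy serves both models. When no secrecy is required, it also gives the capacity region of an arbitrary state-dependent channel followed by erasures.
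\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, dirty-paper coding, erasure channel, extremal inequality, secret key, wiretap channel
\end{IEEEkeywords}

\section{Introduction}
Channels whose state is known in advance to the transmitter are well understood when there is one receiver and nothing to hide. Gel'fand and Pinsker \cite{GP} found their capacity, and Costa \cite{Costa} showed that known Gaussian interference costs no rate.

Secrecy gives the state a second role, as a source of randomness that confuses an eavesdropper. Achievable message and key rates were found in \cite{MVL,CV,KDW} and improved in \cite{GCP,Bunin}. El-Halabi, Liu, Georghiades, and Shamai \cite{ELGS} determined both capacities when the legitimate receiver sees a noiseless function of the input and the state. From this they obtained the degraded Gaussian capacity to within half a bit, and they asked how far such a passage from deterministic to Gaussian models extends to larger networks.

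For networks, the available results treat state and secrecy mostly apart. Without state, capacity regions are known for degraded broadcast channels with an eavesdropper \cite{BMK,EU} and for several forms of layered secrecy \cite{ZLLS,ZLLPS}. Without secrecy, Steinberg \cite{Steinberg} gave inner and outer bounds for the degraded broadcast channel with state, and the Gaussian case is solved \cite{Steinberg,KSS}.\footnote{A formula for general two-receiver degraded channels was announced in arXiv:0910.0650. We do not rely on it.} Bounds for two receivers with state, an eavesdropper, and message side information appear in \cite{PAH}. The main obstacle is the converse. Each comparison of two outputs by the Csisz\'ar sum identity \cite{CK} produces its own auxiliary variable, and these variables do not fit into one superposition code.

In this paper we remove that obstacle for two families of channels. We allow any number of receivers and any combination of private messages, confidential messages, and keys, under joint secrecy. We find the capacity region when the receivers see erased versions of a deterministic channel (Theorem~\ref{thm:det}) and when they see Gaussian dirty-paper channels (Theorem~\ref{thm:gauss}). Without secrecy, the erased channel may be arbitrary (Theorem~\ref{thm:bc}). The Gaussian problem of \cite{ELGS} is the smallest instance, with one user and one eavesdropper.

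The converse has two steps. For each layer of a code, we view the conditional output entropy as a function of the noise level and replace it by its tangent at the receiver that decodes the layer. We then compare the state with a \emph{virtual} receiver, whose noise level is chosen in the proof. The tangents come from the extrinsic-information function of the erasure channel \cite{AKT} and from the concavity of entropy power \cite{Costa85}, which was used for clean wiretap channels in \cite{BMK}; see \cite{EU} for a Fisher-information approach. Our Gaussian extremal inequality is proved by the monotone-path method of \cite{LV,XGLC}, and achievability uses the random-binning method of \cite{YAG}.

Sec.~\ref{sec:bc} develops the converse for broadcasting without secrecy. Sec.~\ref{sec:sec} adds secrecy and keys and carries the argument to the Gaussian model. Sec.~\ref{sec:key} specializes the results to an external eavesdropper, and Sec.~\ref{sec:con} lists what remains open. Logarithms are natural.

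\section{Broadcasting on Dirty Paper}\label{sec:bc}
\subsection{Erasure Model}
Let $p(t|x,s)$ be a memoryless channel with finite alphabets and an i.i.d.\ state $S^n$ known non-causally to the transmitter. To exclude degenerate cases, assume that it depends on $x$ for some state of positive probability. Receiver $k$ observes
\begin{equation}
Y_k[i]=\begin{cases}T[i]&\text{with probability }p_k,\\ \text{an erasure}&\text{otherwise},\end{cases}\label{eq:er}
\end{equation}
where $1\ge p_1>\cdots>p_L>0$. The erasures are independent over time and independent of the transmission.

A \emph{chain} is a law $p(u_1,\dots,u_L,x|s)$ under which
\[U_L\to\cdots\to U_1\to(X,S)\to\text{channel outputs}\]
is Markov. We let $U_{L+1}$ be constant. Chains can be time-shared by appending an independent switch to $U_1,\dots,U_L$. By the support lemma \cite{EK}, applied from $U_L$ down to $U_1$, the law of $(X,S)$ and all the entropies $H(S|U_k)$, $H(T|U_k)$ can be preserved with alphabets of bounded size. The sets of values considered below are therefore compact.

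\begin{theorem}\label{thm:bc}
For any $p(t|x,s)$, the capacity region of \eqref{eq:er}, with one independent message per receiver, consists of the nonnegative rates that satisfy, for some chain and all $k$,
\begin{equation}
\sum_{j\ge k}R_j\le\sum_{j\ge k}p_jI(U_j;T|U_{j+1})-I(U_k;S).\label{eq:bc}
\end{equation}
\end{theorem}

This is the superposition region of \cite{Steinberg}, written in cumulative form.

\subsection{Tangents and Virtual Receivers}
Fix a code of length $n$. Let $V_1,\dots,V_L$ be finite variables available to the encoder, with $V_{k+1}$ a function of $V_k$, and let $V_{L+1}$ be constant. Write $(X,S,T)=(X[\iota],S[\iota],T[\iota])$ for an independent uniform time index $\iota$.

Let $\mathcal E$ contain each index independently with probability $p$, and define
\[g_k(p):=\tfrac1nH(T_{\mathcal E}|\mathcal E,V_k).\]
Differentiation gives
\[g_k'(p)=\frac1n\sum_iH\big(T[i]\,\big|\,T_{\mathcal E\setminus\{i\}},\mathcal E\setminus\{i\},V_k\big).\]
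This derivative lies in $[0,H(T)]$, is nonincreasing in $p$, and is nondecreasing in $k$. Set
\[\tau_k:=g_k'(p_k),\qquad e_k:=\tfrac1nH(S^n|V_k)-g_k(p_k)+p_k\tau_k.\]
Then $0\le\tau_1\le\cdots\le\tau_L\le H(T)$, and for $p\in[0,1]$,
\begin{equation}
g_k(p)-g_k(p_k)\le(p-p_k)\tau_k,\qquad g_{L+1}(p)\le pH(T).\label{eq:tan}
\end{equation}
Taking $p=0$ shows that $e_k\le H(S)$. The next lemma says that $e_k$ and $\tau_k$ behave like $H(S|U_k)$ and $H(T|U_k)$.

\begin{lemma}\label{lem:virt}
Let $\lambda_k\ge0$ and $c_k\in\mathbb R$. Suppose that $c_k\le\lambda_k$ for all $k$, or that $T$ is a function of $(X,S)$. Then some chain with the above law of $(X,S)$ satisfies
\[\sum_k(\lambda_ke_k-c_k\tau_k)\le\sum_k\big[\lambda_kH(S|U_k)-c_kH(T|U_k)\big].\]
\end{lemma}

\begin{IEEEproof}
By compactness we may assume that all $\lambda_k>0$. As in isotonic regression \cite{BBBB}, take the least concave majorant of the points $(\sum_{j\le k}\lambda_j,\sum_{j\le k}c_j)$, $0\le k\le L$. Let $r_1\ge\cdots\ge r_L$ be its slopes on the successive intervals. The gaps $\delta_k:=\sum_{j\le k}(\lambda_jr_j-c_j)$ are nonnegative, and they vanish when $k=L$ or $r_k>r_{k+1}$. For any sequence $y$,
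\begin{equation}
\sum_k(c_k-\lambda_kr_k)y_k=\sum_{k<L}\delta_k(y_{k+1}-y_k).\label{eq:abel}
\end{equation}
Since $\tau$ is nondecreasing, it follows that
\begin{equation}
\sum_k(\lambda_ke_k-c_k\tau_k)\le\sum_k\lambda_k(e_k-r_k\tau_k).\label{eq:iron}
\end{equation}

For $r\in[0,1]$, let $\tilde Y^n$ be the output of a virtual receiver that sees each $T[i]$ with probability $r$. Put
\[U_k(r):=(\iota,V_k,S_{\iota+1}^n,\tilde Y^{\iota-1}).\]
By \eqref{eq:tan}, and by telescoping $H(\tilde Y^i,S_{i+1}^n|V_k)$ over $i$,
\begin{align}
e_k-r\tau_k&\le\tfrac1nH(S^n|V_k)-g_k(r)\nonumber\\
&=H(S|U_k(r))-rH(T|U_k(r)).\label{eq:cs}
\end{align}
We now choose $\tilde U_k$ so that
\begin{equation}
e_k-r_k\tau_k\le H(S|\tilde U_k)-r_kH(T|\tilde U_k).\label{eq:each}
\end{equation}

Case 1: $0\le r_k\le1$. Take $\tilde U_k=U_k(r_k)$ and use \eqref{eq:cs}.

Case 2: $r_k<0$. Take $\tilde U_k$ constant, and use $e_k\le H(S)$ and $\tau_k\le H(T)$.

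Case 3: $r_k>1$. This cannot occur if $c_j\le\lambda_j$ for all $j$. Hence $T$ is a function of $(X,S)$, and $\tilde U_k=(U_k(1),T)$ is an admissible auxiliary variable. We have $H(T|\tilde U_k)=0$, and \eqref{eq:cs} gives
\[e_k-r_k\tau_k\le e_k-\tau_k\le H(S|U_k(1),T).\]

Because $r_k\ge r_{k+1}$, we can generate $\tilde U_{k+1}$ from $\tilde U_k$ by deleting components and making further independent erasures. Thus $\tilde U$ is a chain. Within each block of equal slopes, replace all the $\tilde U_k$ by the one that maximizes the right side of \eqref{eq:each}. The result $U$ is still a chain and still satisfies \eqref{eq:each}. Moreover, \eqref{eq:abel} vanishes for $y_k=H(T|U_k)$. Substituting into \eqref{eq:iron} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bc}]
Achievability is a special case of Proposition~\ref{prop:ach} below. For the converse, let $V_k$ collect the messages of receivers $k,\dots,L$. It is independent of $S^n$. By Fano's inequality and \eqref{eq:tan}, up to $o(1)$,
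\begin{align*}
\sum_{j\ge k}R_j&\le\sum_{j\ge k}\big[g_{j+1}(p_j)-g_j(p_j)\big]+\tfrac1nH(S^n|V_k)-H(S)\\
&\le p_LH(T)-H(S)+e_k-p_k\tau_k\\
&\quad+\sum_{j>k}(p_{j-1}-p_j)\tau_j.
\end{align*}
The last expression is the right side of \eqref{eq:bc}, with $e_j,\tau_j$ in place of $H(S|U_j),H(T|U_j)$. Multiply by $\lambda_k\ge0$ and sum over $k$. The coefficient of $-\tau_k$ is
\[c_k=\lambda_kp_k-(p_{k-1}-p_k)\sum_{j<k}\lambda_j\le\lambda_k.\]
By Lemma~\ref{lem:virt}, every nonnegative combination of the left sides of \eqref{eq:bc} is at most the maximum, over chains, of the same combination of the right sides.

Time-sharing yields right sides at least as large as their averages. The vectors lying below the right sides of some chain therefore form a closed convex set. The theorem follows by separation.
\end{IEEEproof}

\section{Secret Broadcasting on Dirty Paper}\label{sec:sec}
\subsection{Discrete Memoryless Model}
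Consider $L$ receivers, each a degraded version of the preceding one. If a receiver can decode something, so can every stronger receiver. What is hidden from a receiver is also hidden from every weaker one. A demand is therefore described by two thresholds.

For $1\le j<m\le L+1$, let $W_{jm}$ be a uniform message of rate $R_{jm}$. The messages are independent of each other and of $S^n$. For $1\le j<m\le L$, let $K_{jm}$ be a key with an alphabet of rate $R'_{jm}$. A randomized encoder maps the messages and $S^n$ to $X^n$ and the keys.

Receiver $j$ must recover every $W_{jm}$ and $K_{jm}$ with vanishing error probability. These must be hidden from receivers $m,\dots,L$, so $m=L+1$ means that no secrecy is required. Precisely, for each $\ell\le L$, the collection $A_\ell:=(W_{jm},K_{jm}:j<m\le\ell)$ must satisfy
\begin{equation}
\log|\mathcal A_\ell|-H(A_\ell|Y_\ell^n)=o(n).\label{eq:secrecy}
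\end{equation}
The capacity region is the closure of the set of achievable rates.

To a chain we associate the inequalities
\begin{equation}
\sum_{k\le j<m\le L+1}R_{jm}\le\sum_{j=k}^LI(U_j;Y_j|U_{j+1})-I(U_k;S)\label{eq:A}
\end{equation}
for $1\le k\le L$, and
\begin{multline}
\sum_{k\le j<m\le\ell}(R_{jm}+R'_{jm})\\ \le\sum_{j=k}^{\ell-1}I(U_j;Y_j|U_{j+1})-I(U_k;Y_\ell|U_\ell)\label{eq:B}
\end{multline}
for $1\le k<\ell\le L$.

\begin{proposition}\label{prop:ach}
In the erasure model \eqref{eq:er}, all nonnegative rates that satisfy \eqref{eq:A}--\eqref{eq:B} for some chain belong to the capacity region. The same holds in the Gaussian model \eqref{eq:gm} below, for chains with finite mutual informations and $\E X^2\le P$.
\end{proposition}

The proof is in Appendix~\ref{app:ach}.

For the converse, let $V_k$ collect all messages and keys of receivers $k,\dots,L$. Put $Y_0:=S$ and
\[\eta_k(j):=\tfrac1nH(Y_j^n|V_k),\]
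where $H$ denotes differential entropy in the Gaussian model. We say that a chain \emph{dominates} the code if $\eta_{L+1}(L)\le H(Y_L)$ and
\begin{equation}
\eta_k(j)-\eta_k(k)\le H(Y_j|U_k)-H(Y_k|U_k)\label{eq:dom}
\end{equation}
for all $1\le k\le L$ and $0\le j\le L$.

\begin{proposition}\label{prop:dom}
Along a sequence of reliable codes satisfying \eqref{eq:secrecy}, the rates satisfy \eqref{eq:A}--\eqref{eq:B} up to $o(1)$ for any dominating chains.
\end{proposition}

\begin{IEEEproof}
Fano's inequality and degradedness give $H(V_j|Y_j^n)=o(n)$. Hence
\[\tfrac1nH(V_k|V_\ell)\le\sum_{j=k}^{\ell-1}\big[\eta_{j+1}(j)-\eta_j(j)\big]+o(1).\]
The messages are independent of the state, so the left side of \eqref{eq:A} is at most $\frac1n[H(V_k)-I(V_k;S^n)]$. Up to $o(1)$, this is at most
\begin{multline*}
\eta_{L+1}(L)-H(S)+\eta_k(0)-\eta_k(k)\\+\sum_{j=k+1}^L\big[\eta_j(j-1)-\eta_j(j)\big].
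\end{multline*}
Condition \eqref{eq:secrecy} is inherited by subcollections of $A_\ell$. Up to $o(1)$, the left side of \eqref{eq:B} is thus at most
\[\tfrac1nH(V_k|V_\ell,Y_\ell^n)=\tfrac1n\big[H(V_k|V_\ell)-I(V_k;Y_\ell^n|V_\ell)\big],\]
and hence at most
\[\eta_k(\ell)-\eta_k(k)+\sum_{j=k+1}^\ell\big[\eta_j(j-1)-\eta_j(j)\big].\]
Replacing each $\eta_k(j)$ by $H(Y_j|U_k)$ turns these two bounds into the right sides of \eqref{eq:A} and \eqref{eq:B}. By domination, the replacement cannot decrease them.
\end{IEEEproof}

\begin{theorem}\label{thm:det}
Consider the erasure model \eqref{eq:er} with $T=f(X,S)$, for any function $f$ and any state law. Its capacity region consists of the nonnegative rates that satisfy \eqref{eq:A}--\eqref{eq:B} for some chain.
\end{theorem}

\begin{IEEEproof}
Fix a code. Over chains with the time-averaged law of $(X,S)$, the vectors $(H(S|U_k),H(T|U_k))_{k\le L}$ form a compact convex set. This set meets the closed convex set $\{(x_k,\tau_k)_{k\le L}:x_k\ge e_k\}$. Otherwise a strictly separating hyperplane would supply $\lambda\ge0$ and $c$ that contradict Lemma~\ref{lem:virt}.

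Thus a single chain has
\[H(S|U_k)\ge e_k\quad\text{and}\quad H(T|U_k)=\tau_k\qquad\text{for all }k.\]
By \eqref{eq:tan} it dominates the code, since the entropies of the erasure patterns cancel. Propositions~\ref{prop:ach} and \ref{prop:dom} and compactness complete the proof.
\end{IEEEproof}

\subsection{Linear Deterministic Model}
Theorem~\ref{thm:det} becomes explicit for the linear model of \cite{ADT,ELGS} followed by erasures. Let
\[T=D^{q-n_x}X\oplus D^{q-n_s}S,\qquad q=\max\{n_x,n_s\},\]
where $n_x\ge1$, $D$ is the $q\times q$ down-shift matrix, and $S$ is a uniform binary vector. In this subsection rates are in bits.

Put $\theta_k=I(U_k;T)$. Since $H(T|S)\le n_x$, we have $I(U_k;S)\ge(\theta_k-n_x)^+$. Equality can hold for all $k$ at once. To see this, take $X$ uniform and independent of $S$. Let $U_k$ reveal the lowest $\lfloor\theta_k\rfloor$ bits of $T$, and the next bit with probability $\theta_k-\lfloor\theta_k\rfloor$.

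The capacity region is therefore obtained by letting $q\ge\theta_1\ge\cdots\ge\theta_L\ge\theta_{L+1}=0$, with the right sides of \eqref{eq:A} and \eqref{eq:B} equal, respectively, to
\begin{gather*}
\sum_{j=k}^Lp_j(\theta_j-\theta_{j+1})-(\theta_k-n_x)^+,\\
\sum_{j=k}^{\ell-1}(p_j-p_\ell)(\theta_j-\theta_{j+1}).
\end{gather*}
Revealing bits that the input cannot control consumes message rate and produces secrecy. The Gaussian model exhibits the same exchange.

\subsection{Degraded Gaussian Model}
Let
\begin{equation}
Y_k[i]=T[i]+N_k[i],\qquad T[i]=X[i]+S[i].\label{eq:gm}
\end{equation}
The interference is i.i.d.\ $\mathcal N(0,Q)$. The noise $N_k$ is i.i.d.\ $\mathcal N(0,a_k)$ and independent of the transmission, with $0<a_1<\cdots<a_L$. The input satisfies $\E\|X^n\|^2\le nP$, and $P,Q>0$.

A \emph{ladder} is a pair of sequences
\begin{gather*}
0=v_0\le v_1\le\cdots\le v_{L+1},\\
0=s_0<s_1\le\cdots\le s_{L+1}=Q.
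\end{gather*}
Write $\Delta v_k=v_k-v_{k-1}$, and similarly for other sequences. Define
\[b_j(a):=\frac12\log\frac{v_{j+1}+a}{v_j+a},\qquad\Gamma:=\sum_{k=1}^{L+1}\sqrt{\Delta s_k\Delta v_k}.\]

\begin{theorem}\label{thm:gauss}
The capacity region of \eqref{eq:gm} consists of the nonnegative rates that satisfy
\begin{align}
\sum_{k\le j<m\le L+1}R_{jm}&\le\sum_{j=k}^Lb_j(a_j)-\frac12\log\frac Q{s_k},\label{eq:GA}\\
\sum_{k\le j<m\le\ell}(R_{jm}+R'_{jm})&\le\sum_{j=k}^{\ell-1}\big[b_j(a_j)-b_j(a_\ell)\big],\label{eq:GB}
\end{align}
for all $k$ and $\ell$ as in \eqref{eq:A}--\eqref{eq:B}, and for some ladder with
\begin{equation}
\sum_{k=1}^{L+1}\big(\sqrt{\Delta v_k}-\sqrt{\Delta s_k}\big)^2\le P.\label{eq:pow}
\end{equation}
\end{theorem}

The converse follows the erasure argument, with two substitutions. Fisher information replaces the slope $g_k'$, and the following inequality replaces Lemma~\ref{lem:virt}. From now on,
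\[g_k(t):=\tfrac1nh(T^n+\sqrt t\,G^n|V_k),\]
where $G^n$ is an independent standard Gaussian vector.

\begin{lemma}\label{lem:ext}
Take a strictly increasing ladder for which the numbers $\kappa_k:=\sqrt{\Delta s_k/\Delta v_k}$ are strictly decreasing. For $1\le k\le L$, define
\begin{equation}
\lambda_k:=s_k\Big(\frac1{\kappa_{k+1}}-\frac1{\kappa_k}\Big),\qquad t_k:=\frac{s_k}{\kappa_k\kappa_{k+1}}-v_k.\label{eq:lt}
\end{equation}
Then $0<t_1<\cdots<t_L$. If $\E\|T^n\|^2\le nv_{L+1}$ and $\E\langle S^n,T^n\rangle\ge n\Gamma$, then
\[\sum_{k=1}^L\lambda_k\Big[\tfrac1nh(S^n|V_k)-g_k(t_k)\Big]\le\sum_{k=1}^L\frac{\lambda_k}2\log\frac{s_k}{v_k+t_k}.\]
\end{lemma}

The $t_k$ are the noise variances of the virtual receivers. The lemma is proved in Appendix~\ref{app:ext}, where we also state the facts about scores that are used next.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
Given a ladder, take independent standard Gaussians $G_1,\dots,G_{L+1}$ and set
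\begin{gather*}
S=\sum_j\sqrt{\Delta s_j}\,G_j,\qquad X+S=\sum_j\sqrt{\Delta v_j}\,G_j,\\
U_k=(G_{k+1},\dots,G_{L+1}).
\end{gather*}
The conditional variances of $S$ and $T$ given $U_k$ are $s_k$ and $v_k$. The left side of \eqref{eq:pow} is $\E X^2=v_{L+1}+Q-2\Gamma$. Hence \eqref{eq:A}--\eqref{eq:B} become \eqref{eq:GA}--\eqref{eq:GB}, and achievability follows from Proposition~\ref{prop:ach}.

For the converse, we show that every code is dominated by a chain of this form.

\emph{Step 1: Tangents.} Put $v_{L+1}:=\frac1n\E\|T^n\|^2$ and $c:=\frac1n\E\langle S^n,T^n\rangle$, so that $v_{L+1}+Q-2c\le P$. Let $J_k(t)$ be the Fisher information per coordinate of $T^n+\sqrt t\,G^n$ given $V_k$. Define
\[\nu_k(t):=1/J_k(t)-t.\]
De Bruijn's identity reads $g_k'(t)=1/[2(\nu_k(t)+t)]$. The bound $J_k(t)\le1/t$ and the Cram\'er--Rao inequality give $0\le\nu_k(t)\le v_{L+1}$. Stam's inequality shows that $\nu_k(t)$ is nondecreasing in $t$. It is also nondecreasing in $k$, because conditioning increases Fisher information.

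Consequently the numbers $v_k:=\nu_k(a_k)$ satisfy $0\le v_1\le\cdots\le v_{L+1}$. The function $g_k(t)-\frac12\log(v_k+t)$ is largest at $t=a_k$, that is,
\begin{equation}
g_k(t)-g_k(a_k)\le\frac12\log\frac{v_k+t}{v_k+a_k},\qquad t>0.\label{eq:gtan}
\end{equation}
Define $\sigma_k>0$ by
\[\frac12\log\frac{\sigma_k}{v_k+a_k}=\tfrac1nh(S^n|V_k)-g_k(a_k).\]
Then \eqref{eq:gtan} gives
\begin{equation}
\frac12\log\frac{\sigma_k}{v_k+t}\le\tfrac1nh(S^n|V_k)-g_k(t),\qquad t>0.\label{eq:sig}
\end{equation}
Since $g_k(t)\ge\frac12\log(2\pi et)$, letting $t\to\infty$ shows that $\sigma_k\le Q$.

\emph{Step 2: A dominating ladder.} We claim that these $v_k$ can be completed to a ladder with
\begin{equation}
\Gamma\ge c\quad\text{and}\quad s_k\ge\sigma_k\quad(1\le k\le L).\label{eq:claim}
\end{equation}
Keep $c$ and $\sigma$ fixed, and replace each $v_k$ by $v_k+k\epsilon$. This preserves \eqref{eq:sig} and the bound $\E\|T^n\|^2\le nv_{L+1}$. By compactness, it suffices to prove the claim after this change and let $\epsilon\downarrow0$. We may thus assume that all $\Delta v_k>0$ and that $c<\sqrt{Qv_{L+1}}$.

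On the simplex $0\le s_1\le\cdots\le s_L\le Q$, the function $\Gamma$ is concave. Let $\mathcal S$ be the compact convex subset on which $\Gamma\ge c$. The point $s_k=Qv_k/v_{L+1}$ satisfies this constraint strictly.

Suppose that \eqref{eq:claim} fails, so that $\mathcal S$ is disjoint from $\{s:s\ge\sigma\}$. Strict separation, followed by a small perturbation, gives weights $\lambda_k>0$ with $\sum_k\lambda_k(s_k/\sigma_k-1)<0$ on $\mathcal S$. Hence
\begin{equation}
\sum_k\lambda_k\log(s_k/\sigma_k)<0\qquad\text{for all }s\in\mathcal S.\label{eq:sep}
\end{equation}
Let $s$ maximize $\sum_k\lambda_k\log s_k$ on $\mathcal S$. By Slater's condition, there is $\zeta\ge0$ with $\zeta(\Gamma-c)=0$ such that $s$ maximizes $\sum_k\lambda_k\log s_k+2\zeta\Gamma$ on the simplex.

If $\zeta=0$, then $s_k=Q\ge\sigma_k$ for all $k$, contrary to \eqref{eq:sep}. Thus $\zeta>0$ and $\Gamma=c$. Rescale $\lambda$ so that $\zeta=1$. The square root has infinite slope at zero, so every $\Delta s_k$ is positive. Stationarity in $s_k$ gives
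\[\frac{\lambda_k}{s_k}=\frac1{\kappa_{k+1}}-\frac1{\kappa_k}.\]
The $\kappa_k$ are therefore strictly decreasing, and the weights are exactly those in \eqref{eq:lt}. Lemma~\ref{lem:ext}, combined with \eqref{eq:sig} at $t=t_k$, yields $\sum_k\lambda_k\log(\sigma_k/s_k)\le0$. This contradicts \eqref{eq:sep} and proves the claim.

\emph{Step 3: Conclusion.} The ladder in \eqref{eq:claim} satisfies \eqref{eq:pow}, because $\Gamma\ge c$. Its Gaussian chain satisfies \eqref{eq:dom}, for $j\ge1$ by \eqref{eq:gtan} and for $j=0$ because $s_k\ge\sigma_k$. The remaining condition $\eta_{L+1}(L)\le h(Y_L)$ is the Gaussian maximum-entropy bound.

By Proposition~\ref{prop:dom}, inequalities \eqref{eq:GA}--\eqref{eq:GB} hold up to $o(1)$. We have $v_{L+1}\le(\sqrt P+\sqrt Q)^2$, and \eqref{eq:GA} with $k=1$ keeps $s_1$ away from zero. A subsequence of the ladders therefore converges to a ladder for which the inequalities hold exactly.
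\end{IEEEproof}

\section{Secret-Key Agreement Against an External Eavesdropper}\label{sec:key}
Suppose that receiver $L$ only listens. Each user $j<L$ wants a message of rate $R_j=R_{jL}$ and a key of rate $R'_j=R'_{jL}$, all hidden from receiver $L$.

Replacing $U_L$ by a constant increases the right sides of the relevant inequalities in \eqref{eq:A}--\eqref{eq:B} by
\[I(U_L;Y_{L-1})-I(U_L;Y_L)\ge0.\]
For a ladder, this replacement merges the last two steps, which does not increase the power in \eqref{eq:pow}. We may therefore take $v_L=v_{L+1}$ and $s_L=Q$. The Gaussian message--key region is then given, for $k<L$, by
\begin{align*}
\sum_{j=k}^{L-1}R_j&\le\sum_{j=k}^{L-1}b_j(a_j)-\frac12\log\frac Q{s_k},\\
\sum_{j=k}^{L-1}(R_j+R'_j)&\le\sum_{j=k}^{L-1}b_j(a_j)-\frac12\log\frac{v_L+a_L}{v_k+a_L}.
\end{align*}
The first family limits the messages, which must be independent of the interference. The second limits all secret information.

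The degraded model of \cite{ELGS} is the case $L=2$, with $P=h_1^2$, $Q=g_1^2$, $a_1=1$, and $a_2=1/\beta^2$ in the notation of that paper. Its deterministic choice of auxiliary variable is the ladder
\[v_1=0,\qquad v_2=P+Q,\qquad s_1=\frac{PQ}{P+Q}.\]
Optimizing the ladder closes the half-bit gap for both the message and the key.

In the erased deterministic model with $L=2$, Theorem~\ref{thm:det} shows that the Chen--Vinck rate \cite{CV} is the secrecy capacity:
\[C_s=\max_{p(u,x|s)}\min\{p_1I(U;T)-I(U;S),\,(p_1-p_2)I(U;T)\}.\]
For the linear model, the secrecy and key capacities, in bits, are
\begin{align*}
C_s&=(p_1-p_2)\min\{q,\,n_x/(1-p_2)\},\\
C_K&=(p_1-p_2)\min\{q,\,n_x/(1-p_1)\},
\end{align*}
where $n_x/0$ is read as infinity.

\section{Concluding Remarks}\label{sec:con}
In both models, the relevant information quantities of a block code, at every layer and every noise level, are dominated by those of one single-letter chain. This is why a single argument covers all decoding, secrecy, and key demands. In \cite{ELGS}, the deterministic model suggested a good auxiliary variable. Once erasures are added, it also suggests the exact Gaussian converse.

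Two restrictions remain. With secrecy demands, our discrete theorem needs $T$ to be a function of $(X,S)$, an assumption used only in Case~3 of Lemma~\ref{lem:virt}. Our Gaussian theorem needs all receivers to observe the same combination $X+S$. We have not determined the capacity of the non-degraded Gaussian model, in which the receivers observe different combinations.

\appendices
\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}
\emph{Reduction to strict inequalities.} In each model there is a chain, with auxiliaries independent of $S$, for which all right sides of \eqref{eq:A}--\eqref{eq:B} are positive. In the erasure model, choose a random map $U:s\mapsto x$, independent of $S$, with $I(U;T)>0$, and let the $U_k$ be successively erased versions of it. In the Gaussian model, let $X$ be a sum of independent Gaussians $X_1,\dots,X_L$ of total power $P/2$, and put $U_k=(X_k,\dots,X_L)$.

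Time-share with this chain with a small probability, and scale the rates down accordingly. All inequalities then become strict, including the power constraint. We may also assume that $U_k$ includes $U_{k+1}$. Finally, we may take the auxiliaries to be finite, because mutual information converges under successively finer quantization.

\emph{Binning.} Draw all variables i.i.d.\ from the chain. Assign to each sequence $u_j^n$ independent uniform bin indices $W_{jm}$, $K_{jm}$, and $F_j$, where $F_j$ has rate $H(U_j|U_{j+1},Y_j)+\epsilon$. Let $F=(F_1,\dots,F_L)$. By the Slepian--Wolf theorem and degradedness, receiver $k$ can recover $U_L^n,\dots,U_k^n$ in turn from $(Y_k^n,F)$.

We use the following form of the binning lemma of \cite{YAG}. Let $Z^n$ be i.i.d.\ side information, jointly with the chain. For $j<\ell$, let $B_j$ be a collection of bin indices of $U_j^n$, of total rate $\rho_j$. If
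\begin{equation}
\sum_{j=k}^{\ell-1}\rho_j<H(U_k|Z)\qquad\text{for all }k<\ell,\label{eq:hash}
\end{equation}
then $(B_j)_{j<\ell}$ is asymptotically uniform and independent of $Z^n$, in expected total variation.

To verify this for arbitrary $Z$, discard the sequences for which $p(u_k^n|z^n)>e^{-n(H(U_k|Z)-\epsilon)}$ for some $k<\ell$. Their total probability vanishes. Put $\rho=\sum_j\rho_j$, and classify pairs of remaining sequences by the first layer at which they agree. For each $z^n$, the conditional mass of a given bin tuple then has variance at most
\[e^{-2n\rho}\sum_{k<\ell}\exp\Big\{n\Big(\sum_{j=k}^{\ell-1}\rho_j-H(U_k|Z)+\epsilon\Big)\Big\}.\]
Summing the standard deviations over the $e^{n\rho}$ tuples proves the assertion.

First apply this with $Z=S$, $\ell=L+1$, and $B_j$ consisting of $F_j$ and all the $W_{jm}$. For small $\epsilon$, condition \eqref{eq:hash} is the strict form of \eqref{eq:A}. Thus $(W,F)$ is nearly uniform and independent of $S^n$.

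Next, for each $\ell\le L$, apply it with $Z=(Y_\ell,U_\ell)$ and $B_j$ consisting of $F_j$ and the $W_{jm},K_{jm}$ with $m\le\ell$. Now \eqref{eq:hash} is the strict form of \eqref{eq:B}. Since $F_\ell,\dots,F_L$ are functions of $U_\ell^n$, the collection $A_\ell$ is nearly uniform and independent of $(Y_\ell^n,F)$.

\emph{The code.} Choose $(W,F)$ exactly uniform and independent of $S^n$. The encoder draws $(U_1^n,X^n)$ from its conditional law given $(W,F,S^n)$ in the binning experiment, and it reads off the keys. If that law is undefined, it acts arbitrarily. The resulting joint law is within vanishing total variation of the law in the experiment.

In the Gaussian model, replace $X^n$ by zero whenever $\|X^n\|^2>nP$. This event has vanishing probability. By averaging, some binning and some value of $F$ make all error probabilities and all the above distances vanish. Since $\log|\mathcal A_\ell|=O(n)$, condition \eqref{eq:secrecy} follows.

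\section{Proof of Lemma~\ref{lem:ext}}\label{app:ext}
Let $\Xi$ be the sum of a vector with finite second moments and independent Gaussian noise of covariance $\Omega\succ0$. For a finite variable $V$ independent of the noise, let $\rho=-\nabla\log p(\Xi|V)$ be the score. We use the following standard facts \cite{Stam,PV}.
\begin{enumerate}
\item $\E\rho=0$ and $\E[\rho\,\Xi^\T]=I$.
\item The gradient of $h(\Xi|V)$ in $\Omega$ is $\frac12\E[\rho\rho^\T]$.
\item Let $\Xi'=\Xi+Z$, where $Z$ is independent Gaussian with covariance $\Omega'\succ0$, and let $V'$ be a function of $V$. The score of $\Xi'$ given $V'$ equals both $\E[\rho|\Xi',V']$ and $\E[\Omega'^{-1}Z|\Xi',V']$. The second formula also holds when $\Xi$ contains no noise.
\end{enumerate}

\emph{The path.} Put $t_0=\lambda_0=0$. Substituting $\Delta v_k=\Delta s_k/\kappa_k^2$ into \eqref{eq:lt} gives
\[\Delta t_k=(\lambda_k+\lambda_{k-1})/\kappa_k>0.\]
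Define
\[\Sigma_k:=\sum_{j\le k}\Delta v_j\begin{bmatrix}\kappa_j^2&\kappa_j\\ \kappa_j&1\end{bmatrix},\qquad w_k:=\begin{bmatrix}\kappa_k^{-1/2}\\-\kappa_k^{1/2}\end{bmatrix}.\]
The diagonal of $\Sigma_k$ is $(s_k,v_k)$, and the off-diagonal entry of $\Sigma_{L+1}$ is $\Gamma$. Moreover, $\Delta\Sigma_kw_k=0$, and \eqref{eq:lt} gives
\begin{equation}
w_{k+1}w_{k+1}^\T-w_kw_k^\T=\lambda_k\diag\Big(\frac1{s_k},-\frac1{v_k+t_k}\Big).\label{eq:ww}
\end{equation}
For $0<\gamma<1$ and $0\le k\le L$, let
\[D_k:=\diag\Big(\frac{s_k}\gamma,\frac{v_k+t_k}{1-\gamma}\Big),\qquad\Omega_k:=D_k-\Sigma_k.\]
The increment $\Delta\Omega_k$ has positive diagonal entries and determinant $\Delta s_k\Delta t_k/\gamma>0$. It is therefore positive definite.

Set $\Xi_0[i]=(S[i],T[i])^\T$ and $\Xi_k[i]=\Xi_{k-1}[i]+Z_k[i]$, where the $Z_k[i]\sim\mathcal N(0,\Delta\Omega_k)$ are independent of each other and of the code. Let $\rho_k[i]\in\mathbb R^2$ be the $i$th block of the score of $\Xi_k^n$ given $V_k$. Define
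\begin{align*}
\mathsf J_k&:=\frac1n\sum_i\E\big[\rho_k[i]\rho_k[i]^\T\big],\\
M_k&:=D_k-D_k\mathsf J_kD_k,\qquad M_0:=0,\\
f_k(\gamma)&:=\tfrac1nh(\Xi_k^n|V_k)-\tfrac12\log\det(2\pi eD_k).
\end{align*}

\emph{Monotonicity.} By fact 2,
\[2f_k'=\tr\big[(\mathsf J_k-D_k^{-1})D_k'\big]=\tr\big[M_k(D_k^{-1})'\big].\]
The derivative $(D_k^{-1})'$ is the diagonal matrix in \eqref{eq:ww}. Hence
\begin{equation}
2\sum_{k=1}^L\lambda_kf_k'=w_{L+1}^\T M_Lw_{L+1}-\sum_{k=1}^Lw_k^\T\Delta M_kw_k.\label{eq:der}
\end{equation}

Take $w=w_k$ with $k\le L$, so that $w^\T\Delta D_k=w^\T\Delta\Omega_k$. By fact 3,
\[w^\T D_k\rho_k[i]=\E\big[w^\T D_{k-1}\rho_{k-1}[i]+w^\T Z_k[i]\,\big|\,\Xi_k^n,V_k\big],\]
where the first term is absent for $k=1$. The two terms are independent and centered. Jensen's inequality gives
\[w^\T D_k\mathsf J_kD_kw\le w^\T D_{k-1}\mathsf J_{k-1}D_{k-1}w+w^\T\Delta D_kw.\]
This says that $w_k^\T\Delta M_kw_k\ge0$.

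Now take $w=w_{L+1}$. The moment assumptions and the identity $\Delta\Sigma_{L+1}w=0$ give
\[\frac1n\sum_i\E(w^\T\Xi_L[i])^2\le w^\T(\Sigma_{L+1}+\Omega_L)w=w^\T D_Lw.\]
Expanding a square and using fact 1, we obtain
\begin{align*}
0&\le\frac1n\sum_i\E\big(w^\T D_L\rho_L[i]-w^\T\Xi_L[i]\big)^2\\
&\le w^\T D_L\mathsf J_LD_Lw-w^\T D_Lw=-w^\T M_Lw.
\end{align*}
By \eqref{eq:der}, the function $\sum_k\lambda_kf_k$ is nonincreasing on $(0,1)$.

\emph{The endpoints.} Fix $k$, and write $\Xi_k^n=(S^n+\alpha^n,T^n+\beta^n)$. The noise variances are
\[\omega_1=\frac{s_k}\gamma-s_k,\qquad\omega_2=\frac{v_k+t_k}{1-\gamma}-v_k.\]
Subadditivity of entropy gives
\[\tfrac1nh(\Xi_k^n|V_k)\le\tfrac12\log\big(2\pi e(Q+\omega_1)\big)+g_k(\omega_2).\]
Since $g_k$ is continuous,
\begin{equation}
\limsup_{\gamma\downarrow0}f_k(\gamma)\le g_k(t_k)-\tfrac12\log\big(2\pi e(v_k+t_k)\big).\label{eq:e0}
\end{equation}

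For the other endpoint, the chain rule and further conditioning give
\[h(\Xi_k^n|V_k)\ge h(\beta^n)+h(S^n|T^n+\beta^n,\alpha^n,V_k).\]
The squared covariance of $\alpha[i]$ and $\beta[i]$ is at most $s_kv_k$. The conditional variance of $\beta[i]$ given $\alpha[i]$ is thus at least
\[\omega_2-\frac{s_kv_k}{\omega_1}=\frac{t_k}{1-\gamma}.\]
By the capacity bound for a Gaussian channel,
\begin{multline*}
\tfrac1nh(S^n|T^n+\beta^n,\alpha^n,V_k)\\ \ge\tfrac1nh(S^n|V_k)-\tfrac12\log\Big(1+\frac{(1-\gamma)v_{L+1}}{t_k}\Big).
\end{multline*}
Therefore
\begin{equation}
\liminf_{\gamma\uparrow1}f_k(\gamma)\ge\tfrac1nh(S^n|V_k)-\tfrac12\log(2\pi es_k).\label{eq:e1}
\end{equation}
The lemma follows from \eqref{eq:e0}, \eqref{eq:e1}, and the monotonicity of $\sum_k\lambda_kf_k$.

\end{document}
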